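\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Bb}{{\mathbb B}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\f}{\varphi}
\newcommand{\La}{\Lambda}
\newcommand{\tx}{\tilde x}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Finite rank Toeplitz operators]{Finite Rank Toeplitz Operators: Luecking's Theorem for Elliptic Equations with Smooth Coefficients}
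\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luecking's finite rank theorem is proved for the space of solutions of an arbitrary second order elliptic equation with smooth coefficients and real principal part, in every dimension $n\ge2$ and for all compactly supported distributional weights.
\end{abstract}
\keywords{Bergman spaces, Toeplitz operators, elliptic equations, Carleman estimates}
\maketitle

\section{Introduction and the main result}\label{intro}

A Bergman--Toeplitz operator is the compression of multiplication by a weight to a space of solutions of a differential equation. For analytic functions in the plane, D.~Luecking \cite{Lue} showed that a compactly supported measure gives an operator of finite rank only if it is a finite sum of point masses. His theorem was carried over to several variables in \cite{Choe}, \cite{RS}, and to Fock space weights without compact support in \cite{BR}. Alexandrov and Rozenblum \cite{AR} proved it for compactly supported distributions. They also treated harmonic functions, for distributions in even dimension and for measures in odd dimension. They asked what happens for other elliptic equations, where even rank zero was open. The Helmholtz equation was taken up in \cite{Roz}, \cite{RV}.

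For variable coefficients, the rank zero question is the linearized Calder\'on problem. For the analytic case see \cite{BLU}. In the smooth case it was recently solved for $L_2$ weights, even on manifolds and with partial boundary data, by C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite[Theorem 1.5]{CFKU}, building on \cite{OAI}. This density theorem does not cover positive rank. Luecking's argument does not apply either, since solutions do not form an algebra. We settle the problem for second order equations, for every rank and every distribution.

\begin{theorem}\label{main}
Let $n\ge2$. Let $P,Q$ be second order operators in $\R^n$ with complex $C^\infty$ coefficients and a common principal part $\sum g^{ij}(x)\partial_i\partial_j$, where $(g^{ij})$ is real and positive definite. Let $F\in\Ec'(\R^n)$. If the bilinear form
\[
B(u,v)=\langle F,uv\rangle,\qquad Pu=0,\quad Qv=0\ \text{ in }\R^n,
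\]
has finite rank $m$, then $\supp F$ consists of at most $m$ points.
\end{theorem}

Taking for $Q$ the operator with conjugate coefficients, we get the statement on Toeplitz operators.

\begin{corollary}
Let $\Omega\subset\R^n$ be a bounded domain, $F\in\Ec'(\Omega)$, and let $T_F$ act on the $L_2(\Omega)$ solutions of $Pu=0$ by $(T_Fu,v)=\langle F,u\bar v\rangle$. Then $T_F$ has finite rank if and only if $F$ is a finite combination of $\de$-distributions and their derivatives. The number of points does not exceed the rank.
\end{corollary}

The plan is to detect many outer points of $\supp F$ by solutions of high frequency $\tau$ concentrated near these points. In Sections \ref{Stwo} and \ref{Szero} we show that each such point is detected for \emph{some} arbitrarily large $\tau$. This part rests on the method of \cite{OAI}, \cite{CFKU}: we take from there the use of negatively curved conformal metrics, and Lemma \ref{poly} adapts the shrinking radii and the multiplier argument of \cite{CFKU} to distributions. Section \ref{Stwo} is modelled on H\"ormander's $L_2$ method \cite{Ho}.

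To bound the rank, however, different points must be detected at \emph{comparable} frequencies. This is the main difficulty. For holomorphic functions, such regularity of growth is the content of the Ahlfors--Heins theorem \cite{AH}. In Sections \ref{Skey} and \ref{Send} we derive a substitute for it from the finite rank hypothesis. There we use limiting Carleman weights obtained by inversion (cf.\ \cite{DKSaU}, \cite{DKSjU}) and a subharmonicity property in the spirit of Berndtsson \cite{Be}.

\section{Setting}\label{Sset}

Let $K=\supp F\ne\varnothing$. We write $\Hc_P(D)$ for the space of $L_2(D)$ solutions of $Pu=0$ and $\|u\|_D$ for the $L_2(D)$ norm. For a real function $\f$ we put $\|u\|_\f=\|e^{-\f}u\|$. Solutions in all of $\R^n$ are called global. Whatever is said about $P$ applies to $Q$ and to the transposes $P^t,Q^t$.

We use unique continuation and the following classical facts \cite{Lax}, \cite{Mal}. The operator $P$ maps $C^\infty(\R^n)$ onto itself. A solution near a compact set with connected complement is a $C^\infty$ limit there of global solutions (the Runge property). Every finite jet compatible with the equation is the jet of a global solution. On a bounded set, $P$ has a two-sided fundamental kernel.

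Choose global solutions with $B(u_j,v_k)=\de_{jk}$, $1\le j,k\le m$. Then
\begin{equation}\label{dec}
B(u,v)=\sum_{j=1}^m\alpha_j(u)\beta_j(v),\qquad \alpha_j(u)=B(u,v_j),\quad\beta_j(v)=B(u_j,v).
\end{equation}
By the Runge property, this holds for solutions near any compact set that contains $K$ and has connected complement.

Call $p\in K$ \emph{accessible} if some closed ball meets $K$ only at $p$ and has its interior in the unbounded component of $\R^n\setminus K$. Accessible points are dense in the boundary of this component. A finite set does not separate $\R^n$, so an infinite $K$ has infinitely many accessible points.

\begin{lemma}\label{geom}
Let $p$ be accessible. There are a proper function $\psi\in C^\infty(\R^n)$ and a metric $g$ conformal to $(g^{ij})^{-1}$ with the following properties. The only critical point of $\psi$ is a nondegenerate minimum, with value below $-2$. We have $\psi(p)=0$ and $\psi<0$ on $K\setminus\{p\}$. On $\{\psi\le1\}$ the Hessian $\psi''$ is positive definite and the sectional curvature is nonpositive.
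\end{lemma}

\begin{proof}
Let $c$ be the centre of the ball. There is a diffeomorphism $\theta$ of the sphere $\R^n\cup\{\infty\}$ that is the identity near $K$ and takes $\infty$ to $c$. The function $\psi_0=|\theta(x)-c|^{-2}$ is smooth and proper on $\R^n$. Its only critical point is a nondegenerate minimum, and its maximum over $K$ is attained only at $p$. We work on a large sublevel set of $\psi_0$.

For $h=e^{2\sigma f}g$ and a two-dimensional plane $\pi$,
\begin{align}
e^{2\sigma f}\sec_h(\pi)&=\sec_g(\pi)-\sigma\tr_\pi f''-\sigma^2|\nabla^\perp f|^2,\label{curv}\\
\operatorname{Hess}_h e^{2\sigma f}&=2\sigma e^{2\sigma f}\big(f''+\sigma|\nabla f|^2g\big),\label{hess}
\end{align}
where $\nabla^\perp f$ is the component of the gradient normal to $\pi$. For $f=e^{\gamma\psi_0}$ with $\gamma$ large, $\tr_\pi f''>0$ whenever $\nabla^\perp f=0$. By compactness, for large $\sigma$ the expression \eqref{curv} is negative and \eqref{hess} is positive definite. Take $h$ as the new metric, and a suitable affine function of $e^{2\sigma f}$ as $\psi$.
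\end{proof}

Until the final proof, $p,\psi,g$ are fixed. We multiply $P$ and $Q$ by a positive function so that their principal part is $\Delta_g$. Integrals and transposes refer to the volume of $g$, and $\Bb(x,\e)$ is a geodesic ball. We put
\[
S_R=\{\psi<R\},\qquad X=S_\rho,\quad 0<\rho\le1/2 .
\]
For $|R|\le1$ the closure of $S_R$ is geodesically convex and diffeomorphic to a closed ball.

We need a quantitative Runge property, cf.\ \cite{RuS}.

\begin{lemma}\label{runge}
Let $\omega\Subset\omega'\Subset Y$ be open sets, with $Y$ a Euclidean ball and $\R^n\setminus\overline\omega$ connected. There are $\mu,C$ such that for $v\in\Hc_Q(\omega')$ with $\|v\|_{\omega'}\le1$ and for $0<\e\le1$, some global solution $\tilde v$ satisfies $\|v-\tilde v\|_\omega\le\e$ and $\|\tilde v\|_Y\le C\e^{-\mu}$.
\end{lemma}

\begin{proof}
Let $a\in L_2(\omega)$, $a'\in L_2(Y)$, and let $a-a'$ annihilate global solutions. By the Hahn--Banach theorem it suffices to prove $|\int av|\le\frac\e2\|a\|+C\e^{-\mu}\|a'\|$. We have $a-a'=Q^tw$ with $\supp w\subset\overline Y$ and $\|w\|_{H^2}\le C(\|a\|+\|a'\|)$. If $\chi\in C_0^\infty(\omega')$ equals $1$ near $\overline\omega$, then $\int av=\int a'\chi v+\int w[Q,\chi]v$. The standard interpolation inequality for elliptic equations \cite{LL}, applied in $\R^n\setminus\overline\omega$, bounds the $H^1$ norm of $w$ near $\supp\nabla\chi$ by $C(\|a\|+\|a'\|)^{1-\vartheta}\|a'\|^\vartheta$ with some $\vartheta>0$. Young's inequality finishes the proof.
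\end{proof}

For $\nabla\f\ne0$, let $\Lc\f$ be the least trace of $\f''$ on a two-dimensional plane containing $\nabla\f$. If $g$ is multiplied by a positive function, $\Lc\f$ is divided by this function.

\begin{lemma}\label{carl}
a) For $\tau\ge0$ and $w\in H_0^2(S_1)$,
\[
\|e^{\tau\psi}w\|+\|e^{\tau\psi}\nabla w\|\le C\|e^{\tau\psi}P^tw\| .
\]
b) Let $D\subset S_1$ be open and $0<\ell\le\Lc\f$ in $D$. Suppose that $\|\f/\tau\|_{C^4}$, $\|\ell/\tau\|_{C^2}$, $\tau/|\nabla\f|$ and $\tau/\ell$ are at most $M$, where $M\ge2$ and $\tau\ge M^C$. Then
\[
\int\ell e^{2\f}\big(|\nabla w|^2+|\nabla\f|^2|w|^2\big)\le C\|e^\f P^tw\|^2,\qquad w\in H^2_0(D).
\]
\end{lemma}

\begin{proof}
Put $f=e^\f w$, $\mathsf S=\Delta+|\nabla\f|^2$, $\mathsf T=2\nabla\f\cdot\nabla+\Delta\f$. Integration by parts gives
\begin{multline*}
\|e^\f\Delta w\|^2=\|\mathsf Sf\|^2+\|\mathsf Tf\|^2\\+\int4\f''(\nabla f,\nabla\bar f)+\big(4\f''(\nabla\f,\nabla\f)-\Delta^2\f\big)|f|^2 .
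\end{multline*}
For $\f=\tau\psi$, combine this with $\|\nabla f\|^2+\|f\nabla\f\|^2\ge\int\Delta\f\,|f|^2$. This proves a) for large $\tau$, and hence for all $\tau\ge0$.

In b), let $\nu=\nabla\f/|\nabla\f|$. Then
\[
\f''(\nabla f,\nabla\bar f)\ge(\ell/2-\f''(\nu,\nu))|\nabla f|^2-M^C\tau|\partial_\nu f|^2,
\]
and the last term is controlled by $\mathsf Tf$. Now apply
\[
\int b\,(|\nabla\f|^2|f|^2-|\nabla f|^2)=\re(\mathsf Sf,bf)-\tfrac12\int\Delta b\,|f|^2
\]
with $b=4\f''(\nu,\nu)-\ell$. We get $\|e^\f\Delta w\|^2\ge\int\ell(|\nabla f|^2+|\nabla\f|^2|f|^2)-M^C\tau^2\|f\|^2$. The error and the lower order terms of $P^t$ are absorbed.
\end{proof}

By a), $P^t$ has closed range on $H_0^2(D)$. Thus $a\in L_2(D)$ annihilates $\Hc_P(D)$ if and only if $a=P^tw$ with $w\in H^2_0(D)$. Let $\Pi$ be the orthogonal projection onto $\Hc_P(D)$ for the norm $\|\cdot\|_\f$. In the situation of b), duality gives
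\begin{align}
\|(1-\Pi)u\|_\f&\le M^C\tau^{-3/2}\|Pu\|_\f,\label{solv}\\
\|(1-\Pi)fu\|_\f^2&\le C\int\Big(\frac{|\nabla f|^2}{\ell}+\frac{M^C\|f\|_{C^2}^2}{\tau^{3}}\Big)|u|^2e^{-2\f}\quad\text{if }Pu=0.\label{hank}
\end{align}

\section{The equations in two variables}\label{Stwo}

The joint $L_2(X\times X)$ solutions of $P_xU=Q_yU=0$ form the Hilbert tensor product $\Hc=\Hc_P(X)\otimes\Hc_Q(X)$. By \eqref{dec} and continuity,
\begin{equation}\label{BU}
B(U):=\langle F,U(x,x)\rangle=\sum_j(\alpha_j\otimes\beta_j)(U),\qquad U\in\Hc .
\end{equation}
Here we correct approximate joint solutions with almost no loss near the diagonal.

\begin{proposition}\label{two}
Let $\sigma\ge1$, $|R|\le1$, and let $d$ be the distance in $\overline{S_1}$ for the metric $h=e^{2\sigma(\psi-R)}g$. Let $0<\eta<1$, $\lambda\ge0$, and $U_0\in C^\infty(\overline X\times\overline X)$. There is $U\in\Hc$ such that
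\[
\|U-U_0\|_{\lambda d^2}\le\exp\big((e^\sigma/\eta)^C+\eta\lambda\big)\big(\|P_xU_0\|_{\lambda d^2}+\|Q_yU_0\|_{\lambda d^2}\big),
\]
with $C$ independent of $\sigma,R,\eta,\lambda,\rho$.
\end{proposition}

\begin{proof}
We denote by $M$ various quantities bounded by $(e^\sigma/\eta)^C$. At the cost of such factors we take $\Delta_h$ as the principal part of $P,Q$ and use the volume of $h$.

By \eqref{curv} and \eqref{hess}, $h$ has nonpositive curvature and $e^{2\sigma\psi}$ is strictly $h$-convex. Hence $d^2$ is smooth and convex on $\overline{S_1}\times\overline{S_1}$. Its derivatives of any fixed order are bounded by $M$. Indeed, along an $h$-geodesic parametrized by $g$-arclength, the second derivative of $\psi$ is at least $\psi''(\dot x,\dot x)\ge c$. So these geodesics have bounded $g$-length. The Christoffel symbols and their derivatives are $O(\sigma)$, so Gronwall's inequality bounds the derivatives of the exponential map by $e^{C\sigma}$. The differential of this map does not decrease $h$-lengths, and the same bounds follow for its inverse.

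Put $\Psi=d^2+\eta'(e^{2\sigma\psi(x)}+e^{2\sigma\psi(y)})$, with $\eta'\ge1/M$ so small that
\begin{equation}\label{Psi}
\Psi\le d^2+\eta/4,\qquad\Psi\le\min(|\nabla_x\Psi|^2,|\nabla_y\Psi|^2)+\eta/4 .
\end{equation}
Then $\Psi''\ge1/M$. Fix $W^0=(W^0_1,W^0_2)\in C_0^\infty(X\times X)$, put $\Sigma=P^t_xW^0_1+Q^t_yW^0_2$, and let
\[
E(\lambda)=\min\big\{\|e^{\lambda\Psi}W\|^2:\ W=W^0+(Q_y^tZ,-P_x^tZ),\ Z\in H_0^2(X\times X)\big\}.
\]
The functions $\Sigma$ are dense in the annihilator of $\Hc$, and $\int\Sigma U_0=\int(W_1P_xU_0+W_2Q_yU_0)$. By duality it suffices to prove
\begin{equation}\label{Egoal}
E(\lambda)\le e^{M+\eta\lambda}\|e^{\lambda\Psi}\Sigma\|^2 .
\end{equation}

Let $W$ be the minimizer, $f=e^{\lambda\Psi}W$, and
\[
A_1=e^{\lambda\Psi}P^t_xe^{-\lambda\Psi},\qquad A_2=e^{\lambda\Psi}Q^t_ye^{-\lambda\Psi}.
\]
Then $A_1f_1+A_2f_2=e^{\lambda\Psi}\Sigma$, $A_2^*f_1=A_1^*f_2$, and $E'=2\int\Psi|f|^2$.

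We first check the regularity of $f$. Let $\mathsf L$ be the bi-Laplacian with domain $H^4(X)\cap H^2_0(X)$. The operator in the Euler equation for $Z$ is $\mathsf L_x+\mathsf L_y$ plus terms of order at most three in $x$ alone or in $y$ alone. These terms have relative bound zero, so $Z$ lies in the domains of both $\mathsf L_x$ and $\mathsf L_y$. Consequently $\mathsf L_x^{1/2}\mathsf L_y^{1/2}Z\in L_2$. So $f_1,f_2\in H^2$, with $f_1$ in $H_0^2$ with respect to $x$ and $f_2$ in $H^2_0$ with respect to $y$. In the integrations by parts below we may therefore treat $f_1,f_2$ as smooth, with $f_1$ compactly supported in $x$ and $f_2$ in $y$.

We have $(A_1f_1,A_2f_2)=(A_2^*f_1,A_1^*f_2)+([A_2^*,A_1]f_1,f_2)$, and the first term is nonnegative. For $\lambda=0$ the commutator vanishes, which gives $E(0)\le M\|\Sigma\|^2$. In general, put $V=e^{\lambda\Psi}(\nabla_xW_1,\nabla_yW_2)$. Then
\begin{align*}
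\|e^{\lambda\Psi}\Sigma\|^2&\ge\sum_{j,k}([A_k^*,A_j]f_j,f_k)\\
&\ge8\lambda\int\Psi''(V,\overline V)-M\big(\|V\|^2+\lambda^2\|f\|^2\big),\qquad\lambda\ge1 .
\end{align*}
Here the main term comes from the principal symbols of the commutators, $\lambda$ being counted as a derivative. In the mixed terms all $x$-derivatives are placed on $f_1$ and all $y$-derivatives on $f_2$, so no boundary terms arise. Since $\Delta_x\Psi,\Delta_y\Psi\ge0$, we also have $\|V\|^2\ge\lambda^2(\|f_1\nabla_x\Psi\|^2+\|f_2\nabla_y\Psi\|^2)$. Hence, for $\lambda\ge M$,
\[
\|f_1\nabla_x\Psi\|^2+\|f_2\nabla_y\Psi\|^2\le\|e^{\lambda\Psi}\Sigma\|^2+\tfrac\eta4\|f\|^2 .
\]
By \eqref{Psi}, $E'\le2\|e^{\lambda\Psi}\Sigma\|^2+\eta E$ for $\lambda\ge M$. For $\lambda\le M$ we have $E(\lambda)\le e^ME(0)$. Since $\|e^{\lambda\Psi}\Sigma\|$ increases with $\lambda$, Gronwall's inequality gives \eqref{Egoal}.
\end{proof}

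\section{Rank zero and the edge of the support}\label{Szero}

In this section $\rho=1/2$. We prove the following statement. For $m=0$ it says that $B=0$ is impossible when $F\ne0$.

\begin{proposition}\label{zero}
There is no $R<0$ such that all the functionals $\alpha_j,\beta_j$ are bounded, on global solutions, with respect to the norm of $L_2(S_R)$.
\end{proposition}

Suppose that such an $R$ exists. We may take $R>-1$. Let $a_j,b_j\in L_2(S_R)$ represent $\alpha_j,\beta_j$.

\begin{lemma}\label{local}
To every solution $v$ of $Qv=0$ in an open subset of $\{R/2<\psi<\rho\}$ one can assign a distribution $Tv$ in this subset, linearly and compatibly with restrictions, so that $P^tTv=Fv$ and $Tv=0$ where $\psi>0$. Moreover, for some fixed $k$,
\begin{equation}\label{loc}
\|Tv\|_{H^{-k}(\Bb(x,\e))}\le C(x,\e)\|v\|_{\Bb(x,3\e)} .
\end{equation}
\end{lemma}

\begin{proof}
For global $v$, the distribution $Fv-\sum\beta_j(v)a_j$ annihilates global solutions of $P$. So it equals $P^tTv$ for a unique $Tv\in\Ec'$. By unique continuation, $Tv=0$ where $\psi>0$.

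Let $f\in C_0^\infty(\Bb(x,\e))$, $Pu=f$, and $U_0=u\otimes v$. Given $\eta$, choose $\sigma$ so large that the distance for $e^{2\sigma(\psi-R/2)}g$ satisfies $d^2\le\eta$ on $S_R\times S_R$. Take $U$ from Proposition \ref{two}. By \eqref{BU},
\[
\langle Tv,f\rangle=\langle F,(U_0-U)(x,x)\rangle-\sum_j\int(a_j\otimes b_j)(U_0-U).
\]
To estimate the first term, use the elliptic equation $(P_x+Q_y)(U_0-U)=f\otimes v$ in a thin neighbourhood of the diagonal. We get, for all $\lambda\ge0$,
\begin{equation}\label{hold}
|\langle Tv,f\rangle|\le C_\eta\|f\|_{H^k}e^{2\eta\lambda}\big(\|v\|_{\Bb(x,2\e)}+e^{-\e^2\lambda}\|v\|_X\big).
\end{equation}
Let $\|v\|_{\Bb(x,3\e)}=1$, and let $v^{(i)}$ be the approximation on $\Bb(x,2\e)$ with accuracy $e^{-i}$ given by Lemma \ref{runge}. Apply \eqref{hold} to $v^{(i+1)}-v^{(i)}$ and to $v-v^{(i)}$, with $\lambda=(\mu+1)i/\e^2$ and $\eta=\e^2/(4\mu+4)$. Both bounds are $O(e^{-i/2})$, the first one uniformly in $v$. Summation gives \eqref{loc} for global $v$. The Runge property extends $T$ to local solutions.
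\end{proof}

\begin{lemma}\label{poly}
For $\psi(x)>R/9$ and small $\e$, \eqref{loc} holds with $C(x,\e)=\e^{-C}$.
\end{lemma}

\begin{proof}
For small $r_0,s>0$, let $r(t)$ solve
\[
r'=-\gamma r,\qquad\gamma=(r^{1/10}+s)^{-1},\qquad r(R/3)=r_0 .
\]
The function $\gamma$ is large and increasing, $\gamma\le r^{-1/10}$, and $|\gamma^{(j)}|\le C_j\gamma^{j+1}$. The quantity $10r^{1/10}+s\log r+t$ is constant. We fix $r_0$ and let $s\to0$. Then $r\ge r_0/3$ for $t\le R/3+r_0^{1/10}$, while $\log(1/r)\asymp1/s$ for $R/8\le t\le1$. Put $r_*=r(1)$. A quantity is called \emph{tame} if it is at most $r_*^{-C}$ with $C$ independent of $s$. We regard $r,\gamma$ as functions of $x$, with $t=\psi(x)$.

Cut off a fundamental kernel of $P^t$ at distance $r_*/10$ from the diagonal, call the resulting operator $G_*$, and put $T_1v=Tv-G_*(Fv)$. Then $P^tT_1v$ is obtained from $Fv$ by a smooth kernel with tame derivatives. Hence $T_1v$ is smooth, and $T_1v(x)$ depends only on $v$ in $\Bb(x,r_*/5)$. By \eqref{loc}, $T_1v$ and its derivatives at $x$ are tame if $|v|\le1$ in a ball about $x$ whose radius does not depend on $s$. Let $\mathsf n(x)$ be the norm of $v\mapsto T_1v(x)$ on bounded solutions in $\Bb(x,4r(x))$. For each $s$ this is a bounded function. It suffices to show that $\int_{\psi>R/8}\mathsf n^2$ is tame, and then to choose $s$ with $4r(R/8)=\e$.

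Let $G$ be a two-sided fundamental kernel of $Q$, and put
\[
H(x,y)=(r(x)r(y))^{(n-2)/2}\,T_1[G(\cdot,y)](x).
\]
From now on derivatives refer to $h=r^{-2}g$, the $h$-distance from $x$ to $y$ is denoted by $\varrho$, and $r=r(x)$. We work where $1\le\varrho\le3r^{-1/10}$. There $r(y)/r$ is close to $1$. By \eqref{curv}, the curvature is at most $-c\gamma r^2$, and its $j$-th derivatives are $O((\gamma r)^{2+j})$. The second variation formula and the expansion $\Delta\varrho=(n-1)/\varrho-\varrho\operatorname{Ric}(\nabla\varrho,\nabla\varrho)/3+O(\varrho^2\gamma^3r^3)$ give
\begin{equation}\label{dist}
\varrho''(V,V)\ge c\gamma r^2\varrho|V_\perp|^2,\qquad|\Box\varrho|\le r^2\varrho,\qquad\Box=\Delta_x-\Delta_y .
\end{equation}
Here $V_\perp$ consists of the components normal to the geodesic at its two ends.

Let $w=\chi_1(\psi(x))\chi_2(\varrho r^{1/10})H$. The cutoff $\chi_1$ passes from $0$ to $1$ on $[R/3,R/3+r_0^{1/10}]$, and $\chi_2$ passes from $1$ to $0$ on $[1,2]$. By the conformal covariance of the Yamabe operator,
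\begin{equation}\label{eqw}
|\Delta_xw|+|\Delta_yw|\le C(r|\nabla w|+r^{1.8}|w|)+J .
\end{equation}
Here $J$ is tame, apart from a term $C(|H|+|\nabla H|)$ on the set where $1\le\varrho r^{1/10}\le2$.

Put $\nabla_-=(\nabla_x,-\nabla_y)$ and $Y=\nabla_-\varrho$, so that $Y\varrho=0$. With $\theta=(\varrho-1)\varrho^n$, integration by parts over $\{\varrho>1\}$ gives
\begin{multline*}
-\re\int\theta\,\Box w\,Y\bar w\\=\int\theta'|Yw|^2+\theta\varrho''(\nabla_-w,\nabla_-\bar w)-\tfrac12\theta\,\Box\varrho\,(|\nabla_xw|^2-|\nabla_yw|^2).
\end{multline*}
By \eqref{dist} and $\theta\le\varrho\theta'$,
\begin{equation}\label{m1}
\int\theta'|Yw|^2+\gamma r^2\theta\varrho|\nabla_\perp w|^2\le C\int\theta\varrho\big(r^2|\nabla w|^2+|\Box w|^2\big).
\end{equation}
Next fix $x$, and let $\partial_\varrho$ be the radial derivative in $y$. Multiplying $\Delta_yw$ by $(\varrho-1)^2\varrho^{n+1}\partial_\varrho\bar w$ and using $\Delta_y\varrho\le n/\varrho$, we get
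\begin{equation}\label{m2}
\int\theta\varrho|\partial_\varrho w|^2\le C\int\theta\varrho\big(|\nabla_\perp w|^2+\varrho^2|\Delta_yw|^2\big).
\end{equation}
Integration along rays gives $\int\theta\varrho|w|^2\le Cr^{-1/5}\int\theta\varrho|\partial_\varrho w|^2$. The derivatives $Yw$, $\partial_\varrho w$, $\nabla_\perp w$ control $\nabla w$. So we multiply \eqref{m2} by $r^2$, integrate in $x$, and combine it with \eqref{m1} and \eqref{eqw}. Since $\gamma$ is large and $r$ is small, all terms containing $w$ on the right are absorbed:
\begin{equation}\label{m3}
\int r^3\theta\varrho|w|^2\le C\int\theta\varrho J^2 .
\end{equation}

We compare both sides with $\mathsf n$. If $\chi$ passes from $1$ to $0$ on $2\le\varrho\le3$, then $v=GQ(\chi v)$ near $x$. Hence $\mathsf n(x)\le r^{-C}\|H(x,\cdot)\|_{\{2\le\varrho\le3\}}$.

In the other direction, fix an integer $k_0$. Finitely many global solutions span the $k_0$-jets of solutions at all points of $\overline X$, and $T_1$ is tame on each of them. If $\varrho\ge r^{-1/10}/2$, then $G(\cdot,y)$ is a solution in $\Bb(x,r^{9/10}/4)$. Subtracting from it a combination of these global solutions with the same $k_0$-jet at $x$, we find
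\[
|H(x,y)|\le C_{k_0}r^{k_0/10-C}\mathsf n(x)+\text{tame}.
\]
Interior estimates bound the integral of $|\nabla H|^2$ by that of $|H|^2$ plus a tame term. Thus \eqref{m3} yields
\[
\int_{\psi>R/3}r^{C_1}\mathsf n^2\le C_{k_0}\int_{\psi>R/3}r^{k_0/5-C_1}\mathsf n^2+\text{tame},
\]
with $C_1$ independent of $k_0$. Take $k_0>10C_1$. The part of the right-hand integral where $r$ is below a small constant is absorbed, and the rest is tame.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zero}]
We work in the shell $\{R/9<\psi<\rho\}$. Locally, choose solutions $w_i$ whose jets of a large order $k_1$ form a frame of the bundle of solution jets. Write the jet of $v$ at $x$ in this frame, with coefficients $c_i(x)$. Split a test function $f$ as $\int f\chi_\e(\cdot-x)\,dx$, where $\chi_\e$ is a mollifier. On each piece apply Lemma \ref{poly} to $v-\sum c_i(x)w_i$, and let $\e\to0$. We obtain $Tv=\sum c_i\,Tw_i$.

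So $T$ is a differential operator with distributional coefficients. Using $Qv=0$, we write it uniquely as $Tv=\sum_{j\le k_1}T_j\cdot\nabla^jv$, with symmetric trace-free tensors $T_j$. They vanish where $\psi>0$. Let $T_j$ be the highest nonzero one. The terms of order $j+1$ in $P^tTv=Fv$ show that the symmetric trace-free part of $2\nabla T_j+Z\otimes T_j$ vanishes, where $Z$ is a smooth complex vector field.

The symbol of this system is multiplication by a linear form in the ring $\C[\xi]/(|\xi|^2)$. For $n\ge3$ this ring has no zero divisors, so the symbol is injective for all nonzero complex covectors. Hence $T_j$ is smooth, and the system conjugated by $e^{\tau\psi}$ is elliptic with parameter. Apply the resulting estimate to $T_j$ cut off near the inner boundary of the shell, and let $\tau\to\infty$. This gives $T_j=0$. For $n=2$ the system splits into equations of Cauchy--Riemann type with smooth potentials, and unique continuation gives the same conclusion. Thus $T=0$, and $F=0$ in the shell. This contradicts $p\in K$.
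\end{proof}

\section{Finite rank and comparison of frequencies}\label{Skey}

From now on $m\ge1$. Let $L(\tau)$, $\tau\ge0$, be the logarithm of the largest of the norms of $\alpha_j$ on $\Hc_P(X)$ and of $\beta_j$ on $\Hc_Q(X)$, these spaces being normed by $\|\cdot\|_{\tau\psi}$. The function $L$ is Lipschitz. The main result of this section says that $L(\tau)/\tau$ cannot drop from a level at which it is almost maximal.

\begin{proposition}\label{key}
There is a constant $A$ such that the following holds for all sufficiently small $\rho$. Let $0<\de\le\rho/10$, $|R|\le\rho/10$, and
\[
\log\tau\ge\de^{-1}\log^2\de,\qquad A^2\tau\le\tau_2\le\tau\exp(\de^{-1/200}),\qquad\tau_3=\tau_2\de^{-20\rho/\de}.
\]
Suppose that
\begin{align}
L(\tau')&\le R\tau'+\de\tau/A&&\text{for }0\le\tau'\le\tau_3,\label{h1}\\
L(\tau')&\le(R-A\de)\tau'&&\text{for }\tau_2/A^2\le\tau'\le\tau_2.\label{h2}
\end{align}
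Then $L(\tau)\le(R-\de)\tau$.
\end{proposition}

We begin with a way of truncating the functionals, valid for any $\tau\ge0$ and any small $|R|,\de$ with $R+\de<\rho$. Let $\alpha$ be one of the $\alpha_j$; the $\beta_j$ are treated alike. Represent $\alpha$ on $\Hc_P(X)$ by $a^\tau\in L_2(X)$ with $\|e^{\tau\psi}a^\tau\|\le e^{L(\tau)}$. Let $\chi_R\in C_0^\infty(S_{R+\de})$ be a standard cutoff equal to $1$ on $S_R$. For $u\in\Hc_P(S_{R+\de})$ put $\alpha^{R,\tau}(u)=\int\chi_Rua^\tau$. If $|\tau-\tau'|\le1$, then $a^\tau-a^{\tau'}=P^tw$, and Lemma \ref{carl}a) estimates $w$. So
\begin{equation}\label{trunc}
\begin{gathered}
|\alpha^{R,\tau}(u)-\alpha^{R,\tau'}(u)|\le C\de^{-2}e^{L(\tau)-R\tau}\|u\|_{S_{R+\de}},\\
\|a^\tau\|_{X\setminus S_R}\le e^{L(\tau)-R\tau}.
\end{gathered}
\end{equation}

\begin{lemma}\label{limsup}
$\limsup_{\tau\to\infty}L(\tau)/\tau=0$.
\end{lemma}

\begin{proof}
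The upper bound follows from $K\subset\{\psi\le0\}$ and interior estimates. Suppose that $L(\tau)\le C-3\de\tau$ for some small $\de>0$. By \eqref{trunc}, the functionals $\alpha^{-2\de,\tau}$ are then uniformly bounded for the norm of $L_2(S_{-\de})$, and they tend to $\alpha$. This contradicts Proposition \ref{zero}.
\end{proof}

In the rest of the section we assume the hypotheses of Proposition \ref{key}. We first fix a large $A$ and then let $\rho\to0$. Constants $C,c$ may depend on $A$, but constants $C_0$ do not. The quantities $\de^{-1/\de}$ and $\tau_3/\tau$ are $\tau^{o(1)}$.

Put $\alpha'=\alpha^{R+\de,\tau_3}$ and $B'=\sum\alpha'_j\otimes\beta'_j$. Summing \eqref{trunc} over unit steps, we get
\begin{gather}
|\alpha'(u)|\le e^{2\de\tau/A}\|u\|_{S_{R+2\de}},\qquad|\alpha(u)-\alpha'(u)|\le e^{-\de\tau_3/2}\|u\|_X,\label{a1}\\
|\alpha'(u)|\le e^{3\de\tau_2/A}\|u\|_{S_{R-(A-2)\de}}+e^{-\de\tau_2/2}\|u\|_{S_{R+2\de}}.\label{a2}
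\end{gather}
For \eqref{a2}, first lower the frequency from $\tau_3$ to $\tau_2$, then move the cutoff to the level $R-(A-1)\de$, and then lower the frequency to $0$.

Next we show that $B'$ behaves as if its weight were supported in $S'=S_{R+6\de}$.

\begin{lemma}\label{tube}
Let $\de^2\tau\le\La\le\tau_2$. Let $\f,\f'$ be real functions on $S'$, bounded by $C\La$, with gradients bounded by $C\La/\de$. For solutions in $S'$ with $\|u\|_\f=\|v\|_{\f'}=1$,
\[
\log|B'(u,v)|\le\sup_{S'}(\f+\f')+5\de\tau/A+C\de^2\La .
\]
\end{lemma}

\begin{proof}
Denote the supremum by $\mathsf m$. Apply Proposition \ref{two} to $U_0=\chi u\otimes\chi v$, where $\chi=\chi_{R+4\de}$, with
\[
h=e^{2\sigma(\psi-R-3\de)}g,\qquad\sigma=3\de^{-1}\log(1/\de),\qquad\lambda=\de^{-4}\La,\qquad\eta=\de^6 .
\]
Let $b=\min(d_g(x,y),\de)$. Then $\f(x)+\f'(y)\le\mathsf m+C\La b/\de$. If $x$ or $y$ lies in $\supp\nabla\chi$, then $d\ge cb$, and $C\La b/\de-c^2\lambda b^2\le C\de^2\La$. Therefore
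\[
\|U-U_0\|_{\lambda d^2}\le e^{\mathsf m+C\de^2\La}.
\]
Write $B'(u,v)=B'(U_0-U)+B(U)+(B'-B)(U)$.

On $S_{R+2\de}\times S_{R+2\de}$ we have $\lambda d^2\le C\de^2\La$, so \eqref{a1} bounds the first term as required. In the $\tau^{-1}$-neighbourhood of the diagonal, the $L_2$ norm of $U$ is at most $e^{\mathsf m+C\de^2\La}$. Interior estimates then bound $B(U)=\langle F,U(x,x)\rangle$, with the loss of a power of $\tau$ only. Finally, on all of $X\times X$ we have $\lambda d^2\le C\tau_2\de^{-4-12\rho/\de}=o(\de\tau_3)$. So by \eqref{a1} the third term is at most $e^{-\de\tau_3/4}\le e^{\mathsf m}$.
\end{proof}

We now introduce weights concentrated near a point $z\in\partial S_R$. Take affine coordinates centred at $z$, orthonormal for $g(z)$, with $e_1$ the inner normal. Put
\[
\de'=10\de/|\nabla\psi(z)|,\qquad q=-\de'e_1,\qquad r=|x-q|,\qquad\tx=\de'(x-q)/r^2 .
\]
Taylor's formula for $\psi$ shows that
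\begin{equation}\label{where}
\tx_1\ge-C\de,\quad|\tx|\le\frac{10}{10-j}+C\de\qquad\text{on }S_{R+j\de},\quad-A\le j\le6 .
\end{equation}
Let $A'>3$ be a constant depending on $A$, to be fixed below. For $k=1,2$ put
\[
D_k=\{x\in S_1:\ \tx_1>-k\de^{0.9},\ |\tx|<kA'\}\supset S' .
\]
Let $\kappa=\de^{0.01}$. With a large constant $C_1$ depending only on $g$, put
\[
\f_{\xi,s}=\xi\cdot\tx+s\f_0,\qquad\f_0=|\tx|+\de^{3/4}r^{-1/2}e^{-C_1r}+(\tx_1+\de^{1/2})^{3/2}.
\]
We consider the parameters
\begin{equation}\label{adm}
\de^2\tau\le\La\le\tau_2,\qquad|\xi|\le2\La,\qquad\xi_1\ge\kappa\La/2,\qquad\kappa\La/2\le s\le\La .
\end{equation}

\begin{lemma}\label{weights}
Lemma \ref{carl}b) applies to $\f_{\xi,s}$ in $D_2$, with $M=\tau^{o(1)}$ and $\ell=\La(\de'/r^2)^2\ell_0(\tx_1)$. Here $\ell_0\ge c\kappa$ everywhere, and $\ell_0=\de^{-0.1}$ for $\tx_1\le3\de^{1/2}$.
\end{lemma}

\begin{proof}
We must bound $\nabla\f$ and $\Lc\f$ from below. We state the bounds for $\Lc\f$ in the metric $\hat g=(\de'/r^2)^2g$.

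Let $|\tx|\ge\de^{0.6}$. In the coordinates $\tx$ we have $\hat g=I+O(\de^{0.4})$ and $\partial\hat g=O(\de^{0.4}/|\tx|)$. The first two terms of $\f_0$ form a function $\Theta(|\tx|)$ with $1\le\Theta'\le C\de^{-0.05}$ and $-0.6\,\Theta'/|\tx|\le\Theta''\le0$. Since $\tx_1/|\tx|\ge-2\de^{0.3}$, we have $\partial_1\f\ge\xi_1/2$. The Euclidean Hessian of $\Theta(|\tx|)$ has trace at least $0.4\,\Theta'/|\tx|$ on every plane, and this absorbs the errors due to $\hat g$. Hence
\[
\Lc\f\ge\frac{cs}{|\tx|}+\frac{cs}{(\tx_1+\de^{1/2})^{1/2}}\Big(\frac{\partial_1\f}{|\nabla\f|}\Big)^2 .
\]
This is at least $c\kappa\La$, and at least $c\de^{-0.12}\La$ if $\tx_1\le4\de^{1/2}$.

Let $|\tx|\le\de^{0.6}$, so that $r\ge c\de^{0.4}$. The function $H=r^{-1/2}e^{-C_1r}$ satisfies $H''/|H'|-1/r\ge C_1/2+1/(4r)$. Since $g=I+O(r)$, for large $C_1$ we have $\Lc H\ge c|H'|/r$ in the metric $g$. The first and second derivatives of $\f-s\de^{3/4}H$ are bounded by $C\de^{0.04}$ times $s\de^{3/4}|H'|$ and $s\de^{3/4}|H'|/r$, respectively. So the term $s\de^{3/4}H$ dominates. It bounds the gradient from below and gives $\Lc\f\ge\de^{-1/2}\La$ in the metric $\hat g$.
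\end{proof}

Let $N(\xi,\xi',s)$ be the logarithm of the norm of $B'$ on $\Hc_P(D_1)\otimes\Hc_Q(D_1)$ with the weight $\Phi=\f_{\xi,s}(x)+\f_{\xi',s}(y)$. Both $\xi$ and $\xi'$ are subject to \eqref{adm}. Let $U$ be a unit vector at which the norm is attained. We write $\mathsf E$ and $\Var$ for the mean and the total variance with respect to the probability density $|U|^2e^{-2\Phi}$.

If $\Phi$ is replaced by $\Phi+tf$, the squared norm is multiplied by $((\Pi e^{-2tf}\Pi)^{-1}U,U)$, where $\Pi$ is the projection onto joint solutions. Expanding in $t$, we get
\begin{equation}\label{var}
\partial_tN=\mathsf Ef,\qquad\partial_t^2N=2\Var f-4\|(1-\Pi)fU\|_\Phi^2\qquad(t=0).
\end{equation}
By \eqref{hank} and Lemma \ref{weights}, with $K_0=C/(\kappa\La)=\tau^{-1+o(1)}$,
\begin{equation}\label{semi}
\nabla_\xi N=\mathsf E\tx,\qquad\nabla^2_{\xi,\xi'}N\ge-K_0,\qquad\Delta_\xi N\ge2\Var\tx-nK_0 .
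\end{equation}
The next lemma improves the last bound to near subharmonicity.

\begin{lemma}\label{sub}
If $|\nabla_\xi N|\le A'/2$, then $\Delta_\xi N\ge-\kappa/\La$. The same holds for $\xi'$.
\end{lemma}

\begin{proof}
By \eqref{semi} we may assume $\Var\tx\le nK_0$. Put $b=\tx-\mathsf E\tx$. The set $\{|b|\ge\de^{1/2}/4\}$ has probability at most $\tau^{-1+o(1)}$. If $\mathsf E\tx_1\le2\de^{1/2}$, then \eqref{hank} and Lemma \ref{weights} give $\|(1-\Pi)bU\|_\Phi^2\le C\de^{0.1}/\La$, which is enough.

Otherwise the ball $\{|b|\le\de^{1/2}\}$ lies in $D_1$, and $\hat g=I+O(\de^{0.4})$ on it. We claim that
\begin{equation}\label{half}
\|(1-\Pi)bU\|_\Phi^2\le(\tfrac12+C\de^{0.4})\Var\tx+\tau^{-3/2+o(1)}.
\end{equation}
By \eqref{var}, this implies the lemma.

We use the semiclassical calculus \cite{Zw} in the coordinates $\tx$, with parameter $1/\La$. All symbol seminorms are $\tau^{o(1)}$. Absorb $e^{-\Phi}$ and the square root of the volume density into $U$. Then $U$ becomes a unit vector $u$ in $L_2(d\tx)$, with values in a Hilbert space of functions of $y$. It solves $\mathsf Pu=0$, where $\mathsf P$ has principal symbol
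\[
\mathsf p=\hat g^{-1}(\vartheta,\vartheta),\qquad\vartheta=\La^{-1}d\f_{\xi,s}+ik\ne0,\qquad k\in\R^n .
\]
Let $\chi$ be supported in $\{|b|\le\de^{1/2}/2\}$ and equal to $1$ on $\{|b|\le\de^{1/2}/3\}$. By \eqref{hank}, the projection $1-\Pi$ maps $(1-\chi)bu$ to a vector of norm at most $\tau^{-1+o(1)}$. The vector $\mathbf u=\chi bu$ has semiclassical Sobolev norms at most $\tau^{-1/2+o(1)}$, by interior estimates, and
\[
\mathsf P\mathbf u=2\La^{-1}\operatorname{Op}(\chi\hat g^{-1}\vartheta)u+O(\tau^{-3/2+o(1)}).
\]
Let $\Xi(\tx,k)$ be the orthogonal projection in $\C^n$ onto the vector $\hat g^{-1}\vartheta$. We quantize it with a kernel supported near the diagonal. Since $(1-\Xi)\hat g^{-1}\vartheta=0$, we get $\mathsf P(\mathbf u-\operatorname{Op}(\Xi)\mathbf u)=O(\tau^{-3/2+o(1)})$. By \eqref{solv}, $\mathbf u-\operatorname{Op}(\Xi)\mathbf u$ lies within $\tau^{-1+o(1)}$ of a solution. So it suffices to estimate $(\operatorname{Op}(\Xi)\mathbf u,\mathbf u)$.

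The matrix $\im\Xi$ is antisymmetric, so $\sum b_ib_j\operatorname{Op}(\im\Xi_{ij})=0$. Its contribution therefore reduces to commutators with the $b_j$ and is $O(\tau^{-3/2+o(1)})$. For a unit vector $\omega\in\C^n$, the matrix $\re(\omega\bar\omega^{\mathsf T})$ has norm $(1+|\omega\cdot\omega|)/2$. Hence
\[
\re\Xi\le\tfrac12+C\de^{0.4}+\de^{-1}|\mathsf p|^2/|\vartheta|^4 .
\]
The sharp G\r{a}rding inequality and the bound $\|\mathsf P\mathbf u\|\le\tau^{-1+o(1)}$ now give \eqref{half}.
\end{proof}

So far $N$ is almost subharmonic in $\xi$ and in $\xi'$ separately. The finite rank hypothesis allows us to move both variables at once. This leads to a Phragm\'en--Lindel\"of estimate.

\begin{lemma}\label{PL}
Let $\La_1=20\de\tau$ and $\f_z=\La_1(\tx_1+\kappa\f_0)$. For a suitable $A'$,
\[
|\alpha'(u)|\le e^{C_0\de\tau/A}\|u\|_{\f_z},\qquad u\in\Hc_P(D_1).
\]
\end{lemma}

\begin{proof}
Let $\La_0=\kappa\La_1$ and $\La_2=\de\tau_2/100$. With the signs $\epsilon_1=1$, $\epsilon_2=\dots=\epsilon_n=-1$, introduce variables $\zeta,\eta$ by $\xi_i=\zeta_i+\eta_i$, $\xi'_i=\epsilon_i(\zeta_i-\eta_i)$. Consider the compact set
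\begin{equation}\label{dom}
\La_0\le|\zeta|\le\La_2,\qquad\zeta_1\ge\kappa|\zeta|,\qquad|\eta|\le\zeta_1/2,\qquad\kappa|\zeta|/2\le s\le|\zeta| .
\end{equation}
Here \eqref{adm} holds with $\La=|\zeta|$, and $|\xi+\xi'|\le3\zeta_1$. On $S'$ we have $|\tx|\le3$ and $\f_0\le7$. The norm of $B'$ on the tensor product is at most $\sqrt m$ times its norm as a bilinear form. So Lemma \ref{tube} gives the first of the following bounds, and \eqref{a2} with \eqref{where} gives the second:
\begin{equation}\label{Nb}
N\le9\zeta_1+15s+5\de\tau/A,\qquad N\le\e\La_2,\quad\e=C_0/A .
\end{equation}

Let $H$ be the harmonic function in the unit ball with boundary values $2\e\tanh(9\zeta_1/\e)$. It is nonnegative for $\zeta_1\ge0$, and $|H(\zeta)|\le C_0\e|\zeta|$ for $|\zeta|\le1/2$. The function
\[
H_0=(n+1)\zeta_1\log(e\La_2/|\zeta|)+|\zeta|-n\zeta_1^2/|\zeta|
\]
is positive on \eqref{dom} and satisfies $\Delta H_0\le-(n+1)/|\zeta|$. We claim that $N\le N_*$ on \eqref{dom}, where
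\begin{multline*}
N_*=5\de\tau/A+\La_2H(\zeta/\La_2)+200\kappa H_0\\+30(s+\kappa^2|\zeta|^2/s)+30(|\eta|^2+\La_0^2)^{1/2}.
\end{multline*}
The gradient of $N_*$ is bounded by a constant depending only on $A$ and $n$. We take for $A'$ a large multiple of this constant.

Suppose that $N-N_*$ has a positive maximum, at $(\zeta^0,\eta^0,s)$. Since $N$ increases with $s$, we have $s\ge\kappa|\zeta^0|$. The first bound in \eqref{Nb} shows that $|\zeta^0|\ge3\La_0$, $\zeta^0_1\ge3\kappa|\zeta^0|$, $|\eta^0|\le\zeta^0_1/3$ and $s\le0.6|\zeta^0|$. On $|\zeta|=\La_2$ the two bounds give $N-N_*\le-30\La_0$, and $N-N_*$ has bounded gradient. Hence, with $s$ fixed, the ball of radius $\tau^{0.95}$ about $(\zeta^0,\eta^0)$ lies in \eqref{dom}.

Put $\La=|\zeta^0|$, $\varrho=\tau^{0.9}$, $\varrho'=\tau^{0.85}$. Let $\tilde N$ be $N-N_*$ minus its maximum. Then $\tilde N\le0$, and $\nabla^2\tilde N\ge-\tau^{-1+o(1)}$ by \eqref{semi}. So within distance $2\varrho$ of the maximum point, $\nabla N$ differs from $\nabla N_*(\zeta^0,\eta^0)$ by at most $\tau^{-1+o(1)}\varrho$. In particular, Lemma \ref{sub} applies there.

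Let $\omega_1(\zeta)\ge0$ be the compactly supported function whose Laplacian is the normalized indicator of $\{|\zeta-\zeta^0|<\varrho\}$ minus that of $\{|\zeta-\zeta^0|<\varrho'\}$. Let $\omega_2(\eta)$ be a mollifier of radius $\varrho'$ centred at $\eta^0$, and put $\omega=\omega_1\omega_2$. Then $\int\omega\asymp\varrho^2$ and $\int|\nabla\omega|\le C\varrho^2/\varrho'$. Moreover $\int\omega\Delta_\zeta\tilde N\le\tau^{-1+o(1)}\varrho'^2$, while $\Delta_\zeta N_*\le-100\kappa/\La$ on $\supp\omega$. Thus
\begin{equation}\label{upper}
\int\omega\,\Delta_\zeta N\le-\frac{50\kappa}\La\int\omega .
\end{equation}

On the other hand,
\[
\Delta_\zeta N=\sum_i(\partial_{\xi_i}+\epsilon_i\partial_{\xi_i'})^2N=\Delta_\xi N+\Delta_{\xi'}N+2\sum_i\epsilon_i\partial_{\xi'_i}\mathsf E\tx_i .
\]
We show that the mixed terms are harmless on average. As a function of $x$, the extremal $U$ belongs to the span of the Riesz representatives of $\alpha'_1,\dots,\alpha'_m$. This space has dimension at most $m$ and \emph{does not depend on} $\xi'$. Let $\Sigma_i(\xi)$ be the spectrum of the compression of multiplication by $\tx_i$ to this space. Then
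\[
\operatorname{dist}(\mathsf E\tx_i,\Sigma_i(\xi))^2\le\Var\tx .
\]
Put $\vartheta=\tau^{-0.2}$. Let $\Theta_i$ be the length of the part of the $\vartheta$-neighbourhood of $\Sigma_i(\xi)$ that lies to the left of $\mathsf E\tx_i$. Then $0\le\Theta_i\le2m\vartheta$. Almost everywhere, $\partial_{\xi'_i}\Theta_i$ equals either $\partial_{\xi'_i}\mathsf E\tx_i$ or $0$. The first case holds off the set $\mathcal B=\{\Var\tx\ge\vartheta^2\}$. By Lemma \ref{sub} and \eqref{semi},
\[
\Delta_\zeta N-2\sum_i\epsilon_i\partial_{\xi'_i}\Theta_i\ge-3\kappa/\La-CK_0\mathbf 1_{\mathcal B}.
\]
Integration by parts gives $|\int\omega\,\partial_{\xi'_i}\Theta_i|\le C\vartheta\varrho^2/\varrho'=C\tau^{-1.05}\varrho^2$. By \eqref{semi}, integration by parts, and the bound on the oscillation of $\nabla N$,
\[
2\vartheta^2\int_{\mathcal B}\omega\le\int\omega(\Delta_\xi N+nK_0)\le\tau^{-1+o(1)}\varrho^3/\varrho' .
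\]
So $\int_{\mathcal B}\omega\le\tau^{-1/2}\varrho^2$. Altogether, $\int\omega\Delta_\zeta N\ge-(4\kappa/\La)\int\omega$. This contradicts \eqref{upper} and proves the claim.

At $\zeta=\La_1e_1$, $\eta=0$, $s=\kappa\La_1$ the claim gives $N\le C_0\de\tau/A$, because $\kappa\log(\La_2/\La_1)\to0$. Finally, by \eqref{a1} the matrix $(\beta'_j(v_k))$ is close to the identity. So $|\alpha'(u)|\le2\max_k|B'(u,v_k)|$. It remains to note that $\|v_k\|_{\f_z}\le C\exp(\de^{0.9}\La_1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We glue the local estimates together. Write $\Gamma$ for quantities bounded by $e^{C_0\de\tau/A}$. By \eqref{a1}, $\alpha'$ is represented by $a\in L_2(S_{R+2\de})$ with $\|a\|\le\Gamma$. By Lemma \ref{PL}, for every $z\in\partial S_R$ there is $w_z\in H^2_0(D_1)$ such that
\[
a=a_z+P^tw_z,\qquad\|e^{\f_z}a_z\|\le\Gamma .
\]
If $|z-z'|\le C\de^2$, the set $D_1$ for $z'$ lies in the set $D_2$ for $z$, and $|\f_z-\f_{z'}|\le C\de\La_1$ on it. Write $|w|_1=|w|+|\nabla w|$. Lemma \ref{carl} and \eqref{where} give
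\begin{equation}\label{three}
\big\||w_z|_1\big\|\le\Gamma,\quad\big\|e^{\f_z}|w_z-w_{z'}|_1\big\|\le\Gamma,\quad\big\|e^{\f_z}|w_z|_1\big\|\le\Gamma e^{5\La_1/4}.
\end{equation}

Put $j=(\psi-R)/\de$. Let $\chi$ be a function of $j$, equal to $1$ on $[-2,4]$ and supported in $[-3,5]$. Take a partition of unity $\chi_z$ on $\partial S_R$, subordinate to caps of radius $\de^2$ with centres $z$, and extend it as a constant along the gradient lines of $\psi$. On $\supp\chi\chi_z$ we have $\tx_1=10/(10-j)+O(\de)$. The function
\[
\tilde a=a-P^t\sum_z\chi\chi_zw_z=(1-\chi)a+\sum_z\chi\chi_za_z-\sum_z[P^t,\chi\chi_z]w_z
\]
represents $\alpha'$ on $\Hc_P(X)$ and vanishes for $j>5$.

On $\{j\le-2\}$ its norm is at most $\Gamma$, by the first bound in \eqref{three}. On $\{-2\le j\le4\}$ we have $\sum_z[P^t,\chi_z]=0$, so only differences $w_z-w_{z'}$ enter. There the norm is at most $\Gamma e^{-5\La_1/6}$. On $\{4\le j\le5\}$ the third bound gives $\Gamma e^{-5\La_1/12}$. Since $\La_1=20\de\tau$, we conclude that $\|e^{\tau(\psi-R)}\tilde a\|\le\Gamma e^{-2\de\tau}$. The difference $\alpha-\alpha'$ is negligible by \eqref{a1}. For large $A$ we obtain $L(\tau)\le(R-\de)\tau$.
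\end{proof}

\section{Proof of the finite rank theorem}\label{Send}

We can now show that $p$ is detected in every frequency range of a fixed logarithmic length.

\begin{proposition}\label{always}
For all sufficiently small $\rho$ and all $\tau\ge\tau(\rho)$, there is $\tau'\in[\tau/A^2,\tau]$ with $L(\tau')\ge-A\rho\tau'$.
\end{proposition}

\begin{proof}
Put $l(t)=e^{-t}L(e^t)$, $\gamma=10^{-3}$, and $T_0=\rho^{-1/300}$. We first show that for all large $t_1$,
\begin{equation}\label{gap}
\max\{l(t):\ t_1\le t\le t_1+T_0\}>-\rho/20 .
\end{equation}
Let $\e=\frac13\rho(T_0+1)^{-1-\gamma}$. By Lemma \ref{limsup}, $l\le\e$ on some half-line $[t_-,\infty)$, and $l(t_0)\ge-\e$ for arbitrarily large $t_0$. Fix such a large $t_0$, and suppose that \eqref{gap} fails for some $t_1>t_0$. Put
\[
\mathcal T(t)=T_0+\min(|t-t_0|,|t-t_1|),\qquad b(t)=\rho\int_t^\infty\mathcal T^{-1-\gamma}.
\]
For small $\rho$ we have $0<b\le\rho/100$. Let $l-b$ attain its maximum over $[t_-,t_1+T_0]$ at $t$. Comparison with $t_0$ shows that $t_0-1\le t<t_1$ and $|l(t)|<\rho/20$. Put $T=\mathcal T(t)$. Then $T_0\le T\le t$ and $t+T\le t_1+T_0$.

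We apply Proposition \ref{key} with
\[
\tau=e^t,\qquad R=l(t),\qquad\de=\rho T^{\gamma-1},\qquad\tau_2=\tau\exp(T^{3\gamma}).
\]
For small $\rho$ and large $t_0$ these parameters are admissible, and
\[
\log(\tau_3/\tau)\le T^{3\gamma}+20T^{1-\gamma}\log(T/\rho)\le T .
\]
By maximality, $l(t')\le R+b(t')-b(t)$ for $t_-\le t'\le t+T$. For $t'\ge t$ this is at most $R$. For $t_-\le t'\le t$ we have $b(t')-b(t)\le\rho T^{-1-\gamma}(1+t-t')^3$, so
\[
e^{t'}(l(t')-R)\le C\rho T^{-1-\gamma}\tau\le\de\tau/A .
\]
For $\tau'\le e^{t_-}$ the quantity $L(\tau')-R\tau'$ is bounded independently of $t_0$, whereas $\de\tau\ge\rho e^t/t$. This proves \eqref{h1}. For $\tau_2/A^2\le e^{t'}\le\tau_2$ we have $b(t)-b(t')\ge c\rho T^{2\gamma-1}\ge A\de$, which proves \eqref{h2}. The proposition gives $l(t)\le l(t)-\de$, which is absurd. So \eqref{gap} holds.

Suppose now that $l\le-A\rho$ on $[t_2-2\log A,t_2]$ for some large $t_2$. Apply Proposition \ref{key} with $\de=\rho/10$, $R=\rho/20$ and $\tau_2=e^{t_2}$. Condition \eqref{h1} follows from Lemma \ref{limsup}. We get $l\le-\rho/20$ on $[t_2-\de^{-1/200},t_2-2\log A]$. This interval is longer than $T_0$, contrary to \eqref{gap}.
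\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $m=0$ the theorem follows from Proposition \ref{zero}. Let $m\ge1$, and suppose that $K$ is infinite. Choose $2m+1$ accessible points $p_i$, and functions $\psi_i$ for them as in Lemma \ref{geom}. Let $A$ be the largest of the corresponding constants in Proposition \ref{always}. Take Euclidean balls $\omega_i$ centred at $p_i$ such that the triple balls $3\omega_i$ have disjoint closures. Near $K\setminus\omega_i$ we have $\psi_i\le-c<0$.

Fix a small $\rho$ and let $\tau$ be large. Apply Proposition \ref{always} at each $p_i$. For at least $m+1$ indices, the large norm belongs to functionals of the same family. By symmetry and renumbering we may assume that this is the family $\alpha_j$, and that the indices are $1,\dots,m+1$. So there are solutions $f_i$ of $Pf_i=0$ in $\{\psi_i<\rho\}$ with $\max_j|\alpha_j(f_i)|=1$ and the following bounds. Together with their derivatives up to the order of $F$, they are $O(e^{2A\rho\tau})$ near $K$ and $O(e^{(A\rho-c')\tau})$ near $K\setminus\omega_i$. Here $c'=c/A^2$ does not depend on $\rho$.

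The $m+1$ vectors $(\alpha_j(f_i))_j\in\C^m$ are linearly dependent. By \eqref{dec}, after renumbering,
\[
\sum_i\lambda_iB(f_i,v)=0\quad\text{for all global }v,\qquad\lambda_1=1\ge|\lambda_i| .
\]
Choose $j$ with $|B(f_1,v_j)|=1$. Apply Lemma \ref{runge} on $\bigcup2\omega_i$, with $\e=e^{-3A\rho\tau}$, to the solution equal to $v_j$ in $3\omega_1$ and to $0$ in the other balls $3\omega_i$. For the resulting global solution $v$,
\[
0=\sum_i\lambda_iB(f_i,v)=B(f_1,v_j)+O\big(e^{-A\rho\tau}+e^{((3\mu+1)A\rho-c')\tau}\big).
\]
If $(3\mu+1)A\rho<c'$, this is impossible for large $\tau$. So $K$ is finite.

By the Runge property, $B$ is then the direct sum of the forms defined by the parts of $F$ at the individual points of $K$. Each of these forms is nonzero, by the case $m=0$. Hence $K$ has at most $m$ points.
\end{proof}

\section{Discussion}

Theorem \ref{main} answers the question of \cite{AR} for scalar second order equations with real principal part. In particular it covers distributional weights for harmonic functions in odd dimension and for the Helmholtz equation.

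The proof uses the fact that $P$ and $Q$ have the same principal part. One conformal metric must serve both variables in Section \ref{Stwo}, and one inversion must serve both in Section \ref{Skey}. We have not treated pairs of smooth operators with nonproportional principal parts, nor smooth operators of higher order, for which unique continuation may fail.

The Euclidean topology enters through Lemma \ref{geom}, which places $K$ in a simply connected region of nonpositive curvature. On a general manifold, Proposition \ref{two} would have to be replaced by a local version.

\end{document}
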